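\documentclass[a4paper,12pt,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Ind}{\mathcal{I}_Q(U)}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\hgt}{\operatorname{ht}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{chapter}
\renewcommand{\bibname}{References}

\begin{document}

\title{Induced Yetter-Drinfeld modules and the Hilbert series of a Nichols system}
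\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Preface}

A finite-dimensional Nichols system of diagonal type, with Hopf algebra $Q$, and a one-dimensional $Q$-comodule $U$ give rise to an induced Yetter-Drinfeld module $\Ind$, an analogue of a Verma module. For systems admitting all reflections, Wolf proved that $\Ind$ is irreducible exactly when the Shapovalov determinant, a product over the positive roots, does not vanish at the parameters of $U$ (\cite{Wol}, Theorem~5.2.19). We give a short proof of this theorem under the same hypotheses, in particular over any field (Theorem~\ref{thm_main}).

The proof rests on the observation that this determinant is, up to a unit, the Hilbert series of $Q$ in rescaled variables. Irreducibility depends on one scalar, by which the Shapovalov morphism acts on the integral of $Q$. This scalar is the trace of a diagonal operator on $Q$, and so it is a value of the Hilbert series (Theorem~\ref{thm_trace}). No roots or reflections occur in this step, which therefore holds for every finite-dimensional pre-Nichols system of diagonal type. It remains to factor the Hilbert series over the positive roots, and we do so by comparing coefficients in its logarithm (Proposition~\ref{prop_product}).

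The proof in \cite{Wol} constructs reflection functors for Yetter-Drinfeld modules, studies the convex hull of the support of a module, and follows the parameters of $U$ through all reflections by means of an extended Dynkin diagram. It also invokes \cite{HS}, Theorem~14.2.12, for the positivity of roots. None of this is needed here, since no module is ever reflected. For Drinfeld doubles of Nichols algebras the criterion goes back to Heckenberger and Yamane (\cite{HY}, Proposition~5.16), and Vay derived it again from a linkage principle \cite{Vay}. Both works use Lusztig isomorphisms and PBW bases, which we also avoid. Beyond elementary rules for braided Hopf algebras, we take for granted only the two constructions that occur in the statement of the theorem: the reflection of a Nichols system and the induced module.

Several ingredients are known, and we prove them again for completeness. The reduction to the integral is Wolf's (\cite{Wol}, section~3.5). Computing traces by means of an integral is the method of Larson and Radford \cite{LR,Rad}; for integrals in braided categories see \cite{BKLT}. The calculation of the Cartan integers is Rosso's \cite{Ros}. For Nichols algebras the product formula for the Hilbert series is a well-known consequence of PBW bases and Weyl groupoids \cite{Kha,Hec}, and Hilbert series were used to study reflections in \cite{AA}. Our contribution is Theorem~\ref{thm_trace}, of which we know no earlier occurrence, and the short route from it to the criterion.

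\chapter{Introduction}

Section~\ref{sect_prelim} fixes the notation and computes the square of the antipode. Section~\ref{sect_int} expresses the antipode through the integral.

Throughout, $\Bbbk$ is a field, $H$ is a Hopf algebra over $\Bbbk$ with bijective antipode, and $\cC$ is the category of Yetter-Drinfeld modules over $H$, with braiding $c$. We fix $\theta\in\N$, put $\I=\{1,\dots,\theta\}$ and write $\alpha_1,\dots,\alpha_\theta$ for the standard basis of $\Z^\theta$. For $\beta=\sum_i n_i\alpha_i$ let $\hgt(\beta)=\sum_i n_i$ and $t^\beta=\prod_i t_i^{n_i}$. Finally $(n)_p=1+p+\dots+p^{n-1}$.

\section{Preliminaries}\label{sect_prelim}

\begin{defi}
A \textbf{pre-Nichols system of diagonal type} $\cN$ consists of an $\N_0^\theta$-graded Hopf algebra $Q$ in $\cC$ that is generated as an algebra by one-dimensional components $N_i=Q(\alpha_i)=\Bbbk x_i$, $i\in\I$.
\end{defi}

From now on $\cN$ is such a system and $Q$ is finite-dimensional.

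\begin{notation}
Define $q_{ij}\in\Bbbk^\times$ by $c(x_i\ot x_j)=q_{ij}\,x_j\ot x_i$. Let $q$ be the bicharacter and $\rho$ the character of $\Z^\theta$ with
\[
q(\alpha_i,\alpha_j)=q_{ij},\qquad \rho(\alpha_i)=q_{ii}.
\]
The \textbf{Hilbert series} of a finite-dimensional $\N_0^\theta$-graded space $X$ is
\[
\Hilb_X=\sum_\beta \dim X(\beta)\,t^\beta\in\Z[t_1,\dots,t_\theta].
\]
We write $|x|$ for the degree of a homogeneous element, and $\Delta(x)=\sum x_{(1)}\ot x_{(2)}$ with homogeneous tensor factors.
\end{notation}

The $x_i$ are primitive, and $c(x\ot y)=q(|x|,|y|)\,y\ot x$ for homogeneous $x,y\in Q$. Thus $\Delta$ is multiplicative for the product
\[
(x\ot y)(x'\ot y')=q(|y|,|x'|)\,xx'\ot yy',
\]
and the antipode satisfies $S(x_i)=-x_i$ and $S(xy)=q(|x|,|y|)S(y)S(x)$.

\begin{lem}\label{lem_square}
For $x\in Q(\beta)$ we have $S^2(x)=q(\beta,\beta)\rho(\beta)^{-1}x$. In particular $S$ is injective.
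\end{lem}
\begin{proof}
The formula holds for $1$ and for the $x_i$. It passes to products because $S^2(xy)=q(|x|,|y|)\,q(|y|,|x|)\,S^2(x)S^2(y)$.
\end{proof}

\section{The integral}\label{sect_int}

\begin{notation}
Choose $\sigma$ of maximal height with $Q(\sigma)\ne0$, and $0\ne\Lambda\in Q(\sigma)$. Then $x\Lambda=\Lambda x=\varepsilon(x)\Lambda$ for all $x\in Q$. Choose a linear form $\lambda$ on $Q$ with $\lambda(\Lambda)=1$ that vanishes on $Q(\beta)$ for all $\beta\ne\sigma$.
\end{notation}

\begin{lem}\label{lem_antipode}
For $x\in Q(\beta)$ we have $S(x)=q(\beta,\beta)\sum\lambda(\Lambda_{(1)}x)\,\Lambda_{(2)}$. Only summands with $|\Lambda_{(2)}|=\beta$ contribute.
\end{lem}
\begin{proof}
Multiply the identity $\sum\Delta(x_{(1)})(1\ot S(x_{(2)}))=x\ot1$ on the left by $\Delta(\Lambda)$. Since $\Lambda x_{(1)}=\varepsilon(x_{(1)})\Lambda$, the result is
\[
\sum\Lambda_{(1)}\ot\Lambda_{(2)}S(x)=\sum q(|\Lambda_{(2)}|,\beta)\,\Lambda_{(1)}x\ot\Lambda_{(2)}.
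\]
Apply $\lambda\ot\id$. The left side becomes $S(x)$, because the component of $\Delta(\Lambda)$ in $Q(\sigma)\ot Q$ is $\Lambda\ot1$. On the right, $\lambda(\Lambda_{(1)}x)\ne0$ forces $|\Lambda_{(1)}|=\sigma-\beta$, that is, $|\Lambda_{(2)}|=\beta$.
\end{proof}

\begin{cor}\label{cor_socle}
We have $Q(\sigma)=\Bbbk\Lambda$, and every non-zero left ideal of $Q$ contains $\Lambda$.
\end{cor}
\begin{proof}
Suppose that $(\ker\varepsilon)z=0$. Each homogeneous component $x$ of $z-\lambda(z)\Lambda$ satisfies $(\ker\varepsilon)x=0$ and $\lambda(x)=0$. So $S(x)=0$ by Lemma~\ref{lem_antipode}, and $x=0$ by Lemma~\ref{lem_square}. Hence $z\in\Bbbk\Lambda$. This applies to every $z\in Q(\sigma)$. Since $\ker\varepsilon$ is nilpotent, it also applies to some non-zero element of each non-zero left ideal.
\end{proof}

\chapter{Nichols systems}

In this chapter we factor $\Hilb_Q$. Section~\ref{sect_roots} recalls the roots of a Dynkin diagram, and section~\ref{sect_refl} describes a single reflection of $\cN$. The product formula follows in section~\ref{sect_iter}.

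\section{Dynkin diagrams and their roots}\label{sect_roots}

\begin{defi}
Whenever the minima exist, put
\begin{align*}
m_\gamma&=\min\{m\in\N_0\mid (m+1)_{q(\gamma,\gamma)}=0\} &&(\gamma\in\Z^\theta),\\
a^q_{ij}&=-\min\{m\in\N_0\mid (m+1)_{q_{ii}}(1-q_{ii}^mq_{ij}q_{ji})=0\} &&(i\ne j),
\end{align*}
and $a^q_{ii}=2$. Define the involution $s_i^q$ of $\Z^\theta$ and the bicharacter $R_i(q)$ by
\[
s_i^q(\alpha_j)=\alpha_j-a_{ij}^q\alpha_i,\qquad R_i(q)(\alpha,\beta)=q(s_i^q\alpha,s_i^q\beta).
\]
For finite sequences $\bi$ in $\I$ define recursively
\[
R_{()}(q)=q,\quad s_{()}=\id,\qquad R_{(\bi,j)}(q)=R_j(R_\bi(q)),\quad s_{(\bi,j)}=s_\bi\,s_j^{R_\bi(q)}.
\]
The vectors $s_\bi(\alpha_j)$ are the \textbf{roots}. They form the set $\Delta^q$, and $\Delta^q_+=\Delta^q\cap\N_0^\theta$ is the set of \textbf{positive roots}.
\end{defi}

\begin{rema}
We have $R_\bi(q)(\alpha,\beta)=q(s_\bi\alpha,s_\bi\beta)$ and $m_{-\gamma}=m_\gamma\ge1$. The Dynkin diagram of $q$ consists of the labels $q_{jj}$ and $q_{jk}q_{kj}$. Expanding the labels of $R_i(q)$ gives the formulas that define the reflected diagram in \cite{Wol}, section~5.1. So $\Delta^q$ is the set of roots of the Dynkin diagram of $\cN$ in the sense used there.
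\end{rema}

\section{Reflections of Nichols systems}\label{sect_refl}

Fix $i\in\I$, and let $\pi\colon Q\to\Bbbk[x_i]$ be the graded projection. For homogeneous $y$ put $(\mathrm{ad}\,x_i)(y)=x_iy-q(\alpha_i,|y|)\,yx_i$. We recall two definitions from \cite{HS}, section~13.5, in the form given in \cite{Wol}, chapter~2.

\begin{defi}\label{defi_nichols}
$\cN$ is a \textbf{Nichols system over $i$} if the following hold.
\begin{enumerate}
\item[(1)] Every primitive element of $\Bbbk[x_i]$ lies in $N_i$.
\item[(2)] For $j\ne i$, every $y$ in the span of the elements $(\mathrm{ad}\,x_i)^n(x_j)$, $n\ge0$, with $(\pi\ot\id)\Delta(y)=1\ot y$ lies in $N_j$.
\end{enumerate}
\end{defi}

\begin{defi}\label{defi_refl}
Let $\cN$ be a Nichols system over $i$. Put $a_{ii}=2$ and $a_{ij}=-\max\{n\mid(\mathrm{ad}\,x_i)^n(x_j)\ne0\}$ for $j\ne i$, and define $s\in\mathrm{Aut}(\Z^\theta)$ by $s(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. Let $K$ be the graded algebra of right coinvariants of $\pi$, so that multiplication identifies $K\ot\Bbbk[x_i]$ with $Q$.

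The \textbf{reflection} $R_i(\cN)$ is a pre-Nichols system on the vector space
\[
R_i(Q)=K\ot\mathcal{B}(N_i^*),
\]
where $\mathcal{B}$ denotes the Nichols algebra and $K(\beta)\ot(N_i^*)^n$ is placed in degree $s(\beta)+n\alpha_i$. Its generating objects in $\cC$ are $N_i^*$ in degree $\alpha_i$ and $\Bbbk(\mathrm{ad}\,x_i)^{-a_{ij}}(x_j)$ in degree $\alpha_j$, $j\ne i$. (The formulas for its product and coproduct will not be needed.)

$\cN$ \textbf{admits all reflections} if $\cN$ and all its iterated reflections $R_\bi(\cN)$ are Nichols systems over every index.
\end{defi}

In general one also requires the $a_{ij}$ to be finite at each stage. By (3) below this is automatic for finite-dimensional $Q$.

\begin{lem}\label{lem_refl}
Let $\cN$ be a Nichols system over $i$.
\begin{enumerate}
\item[(1)] The number $m=m_{\alpha_i}$ exists, and both $\Bbbk[x_i]$ and $\mathcal{B}(N_i^*)$ are isomorphic to $\Bbbk[X]/(X^{m+1})$ as graded algebras.
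\item[(2)] $a_{ij}=a_{ij}^q$ for all $j$, and hence $s=s_i^q$.
\item[(3)] $R_i(\cN)$ is finite-dimensional and of diagonal type, with bicharacter $R_i(q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x=x_i$ and $p=q_{ii}$.

(1): We have $\Delta(x^n)=\sum_k\binom nk_p x^k\ot x^{n-k}$. The term $k=1$ shows that $x^{n-1}\ne0$ and $(n)_p\ne0$ imply $x^n\ne0$. As $x$ is nilpotent, $m$ exists, and $x^m\ne0$. Moreover $\binom{m+1}{k}_p=0$ for $1\le k\le m$. So $x^{m+1}$ is primitive and therefore zero. The same argument applies to $N_i^*$, whose braiding is also given by $p$.

(2): Let $j\ne i$, $d=q_{ij}q_{ji}$ and $y_n=(\mathrm{ad}\,x)^n(x_j)$. The algebra map $\phi=(\pi\ot\id)\Delta$ sends $x$ to $x\ot1+1\ot x$ and $y_0$ to $1\ot y_0$. For $z=x^k\ot y_l$ we have
\[
\phi(x)z-p^{k+l}q_{ij}\,z\phi(x)=(1-p^{k+2l}d)\,x^{k+1}\ot y_l+p^k\,x^k\ot y_{l+1}.
\]
By induction and the two Pascal rules for Gaussian binomials,
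\[
\phi(y_n)=\sum_{k=0}^n\binom nk_p\;\prod_{l=n-k}^{n-1}(1-p^ld)\;x^k\ot y_{n-k}.
\]
Let $a=-a_{ij}^q$, which exists and is at most $m$. For $1\le n\le a$ the coefficient of $x\ot y_{n-1}$ is non-zero, so inductively $y_a\ne0$. For $n=a+1$ all terms with $k\ge1$ vanish. This is clear if $p^ad=1$; otherwise $a=m$ and it follows from the proof of (1). Hence $y_{a+1}=0$ by Definition~\ref{defi_nichols}(2).

(3): The dimension is finite by (1). For $j\ne i$ the $j$-th generating object is a line in $Q(s\alpha_j)$. Replacing $N_i$ by $N_i^*$ in either argument of the braiding inverts the braiding scalar, in accordance with $s\alpha_i=-\alpha_i$. So the new braiding matrix is $(q(s\alpha_j,s\alpha_k))_{j,k}$.
\end{proof}

\section{Iterated reflections}\label{sect_iter}

Assume that $\cN$ admits all reflections. By Lemma~\ref{lem_refl} and induction, each $R_\bi(\cN)$ is finite-dimensional with bicharacter $R_\bi(q)$, all $s_\bi$ are defined, and $m_\gamma$ exists for every root $\gamma$.

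\begin{notation}
We consider formal sums $\sum_{\beta\in\Z^\theta}c_\beta t^\beta$ with $c_\beta\in\mathbb{Q}$ and arbitrary support. The group $\mathrm{Aut}(\Z^\theta)$ acts on them through the exponents, and a bar denotes the action of $-\id$. For a sequence $\bi$ and a root $\gamma$ let
\[
F_\bi=s_\bi\bigl(\Hilb_{R_\bi(Q)}\bigr),\qquad
L_\bi=s_\bi\bigl(\log\Hilb_{R_\bi(Q)}\bigr),\qquad
\ell_\gamma=\log(1+t^\gamma+\dots+t^{m_\gamma\gamma}).
\]
The logarithms are taken in $\mathbb{Q}[[t_1,\dots,t_\theta]]$ and in $\mathbb{Q}[[t^\gamma]]$, respectively. Thus $\ell_\gamma$ equals $t^\gamma$ plus terms in $t^{2\gamma},t^{3\gamma},\dots$
\end{notation}

\begin{lem}\label{lem_step}
For $\gamma=s_\bi(\alpha_j)$ we have
\[
F_\bi=t^{m_\gamma\gamma}F_{(\bi,j)},\qquad L_\bi-L_{(\bi,j)}=\ell_\gamma-\ell_{-\gamma}.
\]
\end{lem}
\begin{proof}
Take $K$ and $s$ as in Definition~\ref{defi_refl}, for the system $R_\bi(\cN)$ and the index $j$. Let $h=1+t_j+\dots+t_j^{m_\gamma}$. Since $R_\bi(q)(\alpha_j,\alpha_j)=q(\gamma,\gamma)$, Lemma~\ref{lem_refl} gives
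\[
\Hilb_{R_\bi(Q)}=h\cdot\Hilb_K,\qquad \Hilb_{R_{(\bi,j)}(Q)}=h\cdot s(\Hilb_K).
\]
Apply $s_\bi$ to the first equation and $s_{(\bi,j)}=s_\bi s$ to the second. As $s^2=\id$ and $s\alpha_j=-\alpha_j$, the formula for $F_\bi$ follows.

Both $\Hilb_K$ and $s(\Hilb_K)$ are polynomials with constant term $1$, the latter being the Hilbert series of $K\ot1\subset R_{(\bi,j)}(Q)$. Applying $s$ term by term to the logarithmic series gives $\log s(\Hilb_K)=s(\log\Hilb_K)$. Hence $L_\bi-\ell_\gamma$ and $L_{(\bi,j)}-\ell_{-\gamma}$ both equal $s_\bi(\log\Hilb_K)$.
\end{proof}

\begin{prop}\label{prop_product}
The set $\Delta^q$ is finite, and
\[
\Hilb_Q=\prod_{\gamma\in\Delta^q_+}(1+t^\gamma+\dots+t^{m_\gamma\gamma}).
\]
\end{prop}
\begin{proof}
We imitate the usual construction of a longest word. Start with $\bi=()$. As long as some $s_\bi(\alpha_j)$ has positive height, record this root and replace $\bi$ by $(\bi,j)$. Let $\beta_1,\dots,\beta_n$ be the roots recorded after $n$ steps. By Lemma~\ref{lem_step}, $\Hilb_Q=t^bF_\bi$ with $b=\sum_km_{\beta_k}\beta_k$. Since $F_\bi$ has constant term $1$, we get $Q(b)\ne0$ and $n\le\hgt(b)\le\hgt(\sigma)$. So the process stops.

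For the final sequence $\bi$, Lemma~\ref{lem_step} gives
\[
\log\Hilb_Q=L_\bi+\sum_{k=1}^n(\ell_{\beta_k}-\ell_{-\beta_k}).
\]
The exponents in $L_\bi$ lie in $s_\bi(\N_0^\theta)$ and so have height $\le0$. Those in $\log\Hilb_Q$ have positive height. Keeping the terms of positive height, we obtain
\begin{equation}\label{eq_log}
\log\Hilb_Q=\sum_{k=1}^n\ell_{\beta_k}.
\end{equation}

It remains to identify the $\beta_k$. By Lemma~\ref{lem_step} the sum $L_\bi+\overline{L_\bi}$ does not depend on $\bi$. Thus for every sequence $\bi$
\[
L_\bi+\overline{L_\bi}=\sum_{k=1}^n(\ell_{\beta_k}+\ell_{-\beta_k}).
\]
Let $\gamma=s_\bi(\alpha_j)$ be any root, and compare the coefficients of $t^\gamma$. On the left the coefficient is $1$, because $\log\Hilb_{R_\bi(Q)}$ contains $t_j$ with coefficient $1$ and does not contain $t_j^{-1}$. On the right it is the number of $k$ with $\gamma=\pm\beta_k$, because $\gamma$ belongs to a basis of $\Z^\theta$ and so is not a proper multiple of a lattice vector. Hence $\gamma=\pm\beta_k$ for exactly one $k$.

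In particular $\Delta^q$ is finite, the $\beta_k$ are distinct, and every positive root is among them. By \eqref{eq_log} each $t^{\beta_k}$ then has coefficient $1$ in $\log\Hilb_Q$, so $\beta_k\in\N_0^\theta$. Therefore $\Delta^q_+=\{\beta_1,\dots,\beta_n\}$, and exponentiating \eqref{eq_log} proves the claim.
\end{proof}

\chapter{Induced $\mathcal{YD}$-modules}

In section~\ref{sect_trace}, which uses nothing from the previous chapter, we decide irreducibility in terms of $\Hilb_Q$. Section~\ref{sect_det} deduces Wolf's theorem, and section~\ref{sect_exa} gives two examples.

Let $\cN$ be any pre-Nichols system of diagonal type with $\dim Q<\infty$, and let $U$ be a one-dimensional $Q$-comodule in $\cC$. Define $r=(r_1,\dots,r_\theta)\in(\Bbbk^\times)^\theta$ by
\[
c_{U,N_i}\,c_{N_i,U}=r_i\,\id_{N_i\ot U}.
\]
These are the labels of the edges joining $U$ to the $N_i$ in the Dynkin diagram of the induced module.

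\section{Shapovalov morphism and Hilbert series}\label{sect_trace}

\begin{defi}
The \textbf{induced module} $\Ind$ is the Yetter-Drinfeld module $Q\ot U$ over $Q$ in $\cC$, with action by left multiplication and with the coadjoint coaction $\delta$ (\cite{Wol}, section~3.4; see also \cite{HS}, Proposition~4.5.1). The $Q$-coaction of $U$ is trivial, since $1$ is the only group-like element of $Q$. Identifying the vector space $Q\ot U$ with $Q$, we therefore have
\[
\delta(x)=\sum q(|x_{(2)}|,|x_{(3)}|)\,r^{|x_{(3)}|}\;x_{(1)}S(x_{(3)})\ot x_{(2)}.
\]
The scalars arise because $x_{(3)}$ crosses $x_{(2)}$ once and $U$ twice. The \textbf{Shapovalov morphism} is the graded endomorphism $f=(\id\ot\varepsilon)\delta$ of the object $Q\ot U$ of $\cC$, that is,
\[
f(x)=\sum r^{|x_{(2)}|}\,x_{(1)}S(x_{(2)}).
\]
\end{defi}

By Corollary~\ref{cor_socle} we have $f(\Lambda)=\lambda(f(\Lambda))\,\Lambda$.

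\begin{lem}\label{lem_top}
$\Ind$ is irreducible if and only if $f(\Lambda)\ne0$.
\end{lem}
\begin{proof}
Suppose that $f(\Lambda)\ne0$, and let $W\ne0$ be a subobject. As a left ideal, $W$ contains $\Lambda$ by Corollary~\ref{cor_socle}. As a subcomodule, it contains $(\lambda\ot\id)\delta(\Lambda)$. This element has degree $0$, so it equals the non-zero scalar $\lambda(f(\Lambda))$. Hence $W=Q$.

For the converse, note that $\ker f$ is a graded subobject in $\cC$. It is a subcomodule because $(\id\ot f)\delta=\Delta f$ by coassociativity. It is a left ideal because
\[
f(x_iy)=x_if(y)-r_i\,q(\alpha_i,|y|)\,f(y)x_i
\]
for homogeneous $y$. It is proper because $f(1)=1$. So if $\Ind$ is irreducible, then $\ker f=0$.
\end{proof}

\begin{thm}\label{thm_trace}
Let $z=(r_1/q_{11},\dots,r_\theta/q_{\theta\theta})$. Then
\[
f(\Lambda)=\Hilb_Q(z)\,\Lambda.
\]
In particular $\Ind$ is irreducible if and only if $\Hilb_Q(z)\ne0$ in $\Bbbk$.
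\end{thm}
\begin{proof}
Consider the linear map
\[
T\colon Q\to Q,\qquad T(x)=\sum r^{|\Lambda_{(2)}|}\,\lambda\bigl(\Lambda_{(1)}S(x)\bigr)\,\Lambda_{(2)}.
\]
A map of the form $x\mapsto\varphi(x)v$ has trace $\varphi(v)$, so $\operatorname{tr}T=\lambda(f(\Lambda))$. On the other hand, let $x\in Q(\beta)$. Lemma~\ref{lem_antipode}, applied to $S(x)$, and Lemma~\ref{lem_square} give
\[
T(x)=r^\beta q(\beta,\beta)^{-1}S^2(x)=r^\beta\rho(\beta)^{-1}x=z^\beta x.
\]
Hence $\operatorname{tr}T=\Hilb_Q(z)$. The last claim follows from Lemma~\ref{lem_top}.
\end{proof}

\section{The Shapovalov determinant}\label{sect_det}

\begin{defi}
Assume that $\cN$ admits all reflections. Following \cite{Wol}, section~5.1, its \textbf{Shapovalov determinant} is
\[
P=\prod_{\gamma\in\Delta^q_+}\;\prod_{m=1}^{m_\gamma}\bigl(t^\gamma-\rho(\gamma)\,q(\gamma,\gamma)^{-m}\bigr)\in\Bbbk[t_1,\dots,t_\theta].
\]
The product is finite by section~\ref{sect_iter}.
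\end{defi}

\begin{thm}[\cite{Wol}, Theorem~5.2.19]\label{thm_main}
Let $\cN$ be a pre-Nichols system of diagonal type that admits all reflections and whose Hopf algebra $Q$ is finite-dimensional. For a one-dimensional $Q$-comodule $U$ in $\cC$, the Yetter-Drinfeld module $\Ind$ is irreducible if and only if $P(r_1,\dots,r_\theta)\ne0$.
\end{thm}
\begin{proof}
Let $\gamma\in\Delta^q_+$, $p=q(\gamma,\gamma)$ and $n=m_\gamma+1$. If $p\ne1$, then $p$ has order $n$. If $p=1$, then $n$ is the characteristic of $\Bbbk$. In both cases $\prod_{m=0}^{n-1}(X-p^{-m})=X^n-1$ in $\Bbbk[X]$. Divide by $X-1$ and substitute $X=z^\gamma=r^\gamma/\rho(\gamma)$ to obtain
\[
\prod_{m=1}^{m_\gamma}\bigl(r^\gamma-\rho(\gamma)p^{-m}\bigr)=\rho(\gamma)^{m_\gamma}\,(1+z^\gamma+\dots+z^{m_\gamma\gamma}).
\]
By Proposition~\ref{prop_product} it follows that
\[
P(r)=\Hilb_Q(z)\prod_{\gamma\in\Delta^q_+}\rho(\gamma)^{m_\gamma}.
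\]
The last product is non-zero, so Theorem~\ref{thm_trace} completes the proof.
\end{proof}

\section{Examples}\label{sect_exa}

\begin{exa}
Let $\omega$ be a primitive third root of unity and $\operatorname{char}\Bbbk\ne2$. Suppose that $\cN$ admits all reflections, with $\theta=2$, $q_{11}=\omega$, $q_{22}=-1$ and $q_{12}q_{21}=-\omega$. The positive roots are $\alpha_1$, $\alpha_2$, $2\alpha_1+\alpha_2$ and $\alpha_1+\alpha_2$, and
\[
\Hilb_Q=(1+t_1+t_1^2)(1+t_2)(1+t_1^2t_2)(1+t_1t_2+t_1^2t_2^2).
\]
Here $z=(\omega^2r_1,-r_2)$. So $\Ind$ is reducible exactly when
\[
r_1\in\{1,\omega^2\},\quad\text{or}\quad r_2=1,\quad\text{or}\quad r_1^2r_2=\omega^2,\quad\text{or}\quad r_1r_2\in\{-1,-\omega^2\}.
\]
This agrees with the list computed in \cite{Wol}, section~5.3.
\end{exa}

\begin{exa}
Let $\operatorname{char}\Bbbk=p>0$, $\theta=1$, $q_{11}=1$ and $Q=\Bbbk[x]/(x^{p^2})$. Since $x^p$ is a non-zero primitive element, $\cN$ is not a Nichols system over $1$, and Theorem~\ref{thm_main} does not apply. Theorem~\ref{thm_trace} does. We have $\Hilb_Q(z)=(r_1-1)^{p^2-1}$, so $\Ind$ is irreducible if and only if $r_1\ne1$.
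\end{exa}

\end{document}
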